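# Approximately optimal dynamic mechanisms with ex-post IR for persistent values

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller offers items to one buyer over many stages, and the buyer's total utility must be non-negative for every realization of his values. When values are independent across stages, bank account mechanisms achieve the optimal revenue and are easy to approximate. Their incentive guarantees fail once the buyer's current information says something about his future values.

We give a polynomial-time constant-factor approximation for every value process that is a sum of independent vector innovations. This class contains autoregressive and moving-average processes of any order, random walks, persistent private types with additive noise, and advance information about future items. The constant does not depend on the number of stages or items, the degree of persistence, or the distributions. Incentives and ex-post individual rationality hold exactly.

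The mechanism has two components. The first sells options and offers to buy them back on terms that leave the buyer indifferent, whatever he privately knows. The second handles rare large innovations through a linear program of polynomial size.

## 1 Introduction

An advertiser who values today's impressions highly will probably value tomorrow's impressions highly too. Such persistence is the central subject of the economic theory of dynamic contracts [PST14, BL19]. Much of that theory lets the seller charge in advance for value that may never materialize. Advertising markets call for the stronger requirement of *ex-post individual rationality* (IR): the buyer never pays more in total than the value he receives.

Mirrokni, Paes Leme, Tang and Zuo [MPTZ16] solved the ex-post IR problem for values that are independent across stages. They showed that one number, the balance of a bank account, is a sufficient summary of the history. From this they obtained a 3-approximation and an FPTAS. Persistence obstructs their approach in two ways.

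**Loss of indifference.** A bank account charges the buyer in advance for a better future mechanism. The charge equals his expected gain, so he is indifferent and can be asked to pay only when he can afford it. With persistence, the expected gain is private. A buyer with slightly favorable information strictly prefers to pay, even when doing so may leave him with a loss.

**Loss of a scalar state.** A persistent shock gives the buyer a private vector of values for future items. He can conceal it now and use it later. Incentive constraints therefore link all stages, and a single balance no longer describes them.

In this paper we overcome both obstacles for processes with *independent innovations*. In each stage the buyer privately observes a random vector that is added to his values for present and future items. These vectors are independent across stages and otherwise arbitrary.

**Theorem 1.1.** *There are an absolute constant $c>0$ and a polynomial-time algorithm with the following property. Given the distributions of the innovations, the algorithm outputs an ex-post IR mechanism whose expected revenue is at least $c\cdot\mathsf{OPT}$, where $\mathsf{OPT}$ is the optimal revenue of any ex-post IR dynamic mechanism.*

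In the first part of the paper (Section 3) we restore indifference. The buyer chooses between an option, which responds to his future innovations, and a commitment, which does not. Their expected utilities agree *as functions of his private information*. This extracts revenue from small innovations, and from innovations that are small relative to the expected future.

In the second part (Sections 4 and 5) we treat the remaining innovations, which are large and rare. Theorem 4.2 converts any list of two-step contracts for them into an exactly ex-post IR mechanism. Theorem 5.1 shows that a linear program over such lists bounds the optimal revenue. Some multi-dimensional menu is unavoidable, since even with one stage no simple pricing gives a constant approximation [HN13].

We do not optimize the constant. The mechanism is randomized and indirect. The seller can construct and run it in polynomial time, but we do not claim that the buyer's best response is equally easy to compute.

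Ashlagi et al. [ADH16] obtained a 2-approximation and an FPTAS independently of [MPTZ16], and [MPTZ20] removed the need for forecasts. Both works assume independent stages. For correlated stages, Papadimitriou et al. [PPPR22] compute the optimal randomized mechanism by a linear program over complete value histories, which here has size exponential in the horizon. Zhang and Conitzer [ZC21] give algorithms for general environments with a constant horizon.

The results of Liu and Psomas [LP18] give a constant approximation for correlated stages whose marginals have monotone hazard rate. Papadimitriou et al. remark that they know of no constant approximation beyond that case. Two-stage screening with ex-post participation is studied in [KS15, BCW20], pricing for evolving values in [CDKS16], and static linear correlation in [BDHS15]. To our knowledge, Theorem 1.1 is the first polynomial-time constant approximation for a long horizon and arbitrary shock distributions, even for a random walk.

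We borrow several ideas. Giving items away to create collateral, and simulating reports in order to bound revenue, come from [MPTZ16]. The separation of small and rare values follows the core–tail method [LY13, BILW14]. Discounting a menu to make its revenue robust is a standard device; see [RW15]. Menus nested by date resemble those of the FedEx problem [FGKK16].

## 2 Setting

Each item in a finite set $J$ is sold at one of the stages $1,\dots,T$. At the start of stage $t$, the buyer privately observes an *innovation* $W_t\in\mathbb R_+^J$, which vanishes on items sold before $t$. The innovations are independent. The buyer is additive, with value vector $v=\sum_t W_t$.

Each $W_t$ has finite support and is given explicitly. An *atom* $\theta$ consists of a stage $t_\theta$ and a point $w_\theta$ in the support of $W_{t_\theta}$. Its probability is $\pi_\theta$. Its *size* is $b_\theta=|w_\theta|$, where $|\cdot|$ denotes the sum of coordinates. Write
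$$V=|v|,\qquad V_s=\sum_{t\le s}|W_t|,\qquad M_s=\sum_{t>s}\mathrm E|W_t|.$$
At stage $s$, the *known vector* $R$ is $W_1+\dots+W_s$ restricted to the items not sold before $s$. Always $|R|\le V$.

**Example 2.1.** If $W_t$ is supported on the items of stage $t$, we recover the model of [MPTZ16]. The process $v_t=\rho v_{t-1}+\varepsilon_t$ corresponds to $W_t=\varepsilon_t\cdot(1,\rho,\rho^2,\dots)$ on items $t,t+1,\dots$. Any other linear filter is represented by its impulse responses. An arbitrary persistent type is included in $W_1$.

Non-negativity of the innovations is no restriction as long as $v\ge0$. Subtract from each $W_t$ its coordinatewise minimum, and add the sum of these minima to $W_1$. By independence, that sum is the coordinatewise minimum of $v$.

### 2.1 Dynamic mechanisms

In each stage the buyer takes an action. The allocation probability $x_j\in[0,1]$ of item $j$ depends on his actions up to the stage of $j$. The total payment $P$ depends on all his actions.

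A mechanism comes with a strategy that maximizes the buyer's expected utility at every history. As in [MPTZ16], it is *ex-post IR* if this strategy gives $\langle v,x\rangle\ge P$ for every realization of the innovations.

By the revelation principle [M86], $\mathsf{OPT}$ is the supremum of $\mathrm E P$ over ex-post IR direct mechanisms that are *incentive compatible* (IC). In such a mechanism the buyer reports innovations, and after every truthful history, continuing truthfully is optimal among all strategies.

Running time counts arithmetic operations, roots and exponentials, together with the solution of one rational linear program.

### 2.2 Safe schemes

A *scheme* is a mechanism whose allocations may exceed $1$. It is *$c$-safe* if every allocation is at most $c$ and the buyer's optimal strategy always gives $0\le P\le cV$. We say *safe* when $c$ is an absolute constant.

Schemes can be run side by side, adding allocations and payments. The buyer then optimizes in each one separately.

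**Lemma 2.2.** *A $c$-safe scheme with revenue $\rho$ yields an ex-post IR mechanism with revenue $\rho/2c$.*

*Proof.* Allocate $\frac12+\frac{x_j}{2c}$ and charge $\frac P{2c}$. Optimal strategies do not change, and utility is at least $\frac V2-\frac P{2c}\ge0$. ∎

## 3 Bank accounts with buyback

### 3.1 An indifference that survives private information

Fix a stage $s$ and an item $j$. Let $Z=\sum_{t>s}W_{t,j}$ and $\mu=\mathrm EZ$. Items with $\mu=0$ are not offered. For the others define
$$\beta=\mathrm E e^{-Z/\mu},\qquad \varphi=(2\beta-1)\mu,\qquad h(z)=z-\mu(1-e^{-z/\mu}),$$
$$\Phi(z)=\mathrm E\,h(z+Z)=z+\mu\beta e^{-z/\mu}.$$
Both $h$ and $\Phi$ are convex on $\mathbb R_+$, with slopes in $[0,1]$. The number $\beta$ is a product over stages, so it is easy to compute.

> **Mechanism 1 (Buyback$(s,y)$, for $0<y\le M_s$).** Treat each item as follows, and multiply all allocations and payments by $y/M_s$.
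>
> If $\beta<3/4$, post the price $\mu/8$ when the item arrives. Otherwise the buyer chooses at stage $s$ between two contracts.
>
> - *Keep the option.* He pays $\varphi$. When the item arrives he reports $z\ge0$, receives $h'(z)$, and pays $zh'(z)-h(z)$.
> - *Sell it back.* He reports $z\ge0$ now, receives $\Phi'(z)$, and pays $\varphi+(z+\mu)\Phi'(z)-\Phi(z)$.

**Lemma 3.1.** *Buyback$(s,y)$ has allocations at most $y/M_s$. It has an optimal strategy under which*
$$0\le P\le \frac y{M_s}V+y\cdot\mathbf 1[V_s\ge y],\qquad \mathrm EP\ge\frac y{64}\Pr[V_s\ge y].$$

*Proof.* Consider one item before scaling. If $\beta<3/4$, then $\frac14<\mathrm E[1-e^{-Z/\mu}]\le\frac18+\Pr[Z\ge\mu/8]$. So the posted price earns at least $\mu/64$.

Otherwise $\mu/2\le\varphi\le\mu$. A buyer who keeps the option optimally reports $v_j$, and expects utility $\Phi(R_j)-\varphi$. A buyer who sells it back and reports $z$ expects $\Phi(z)+(R_j-z)\Phi'(z)-\varphi$. By convexity, this is maximized at $z=R_j$, where it also equals $\Phi(R_j)-\varphi$. He is thus indifferent for every $R_j$. Let him keep the option exactly when $V_s\ge y$.

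If he keeps it, he pays between $\varphi$ and $\varphi+v_j$. If he sells it back, he pays $\mu\beta\big(2-(2+a)e^{-a}\big)$, where $a=R_j/\mu$. The bracket vanishes at $0$ and has derivative $(1+a)e^{-a}\in[0,1]$. So this payment lies in $[0,R_j]$. Summing over items, whose means $\mu$ add up to $M_s$, proves the lemma. ∎

### 3.2 Choosing the scale

Let $A$ be a sufficiently large absolute constant. The constants in $O(\cdot)$ and $\Omega(\cdot)$, and all safety constants, are independent of $A$.

**Definition 3.2.** A number $r>0$ is *admissible* if, after dividing all values by $r$, the following hold:

- (A1) $\sum_{b_\theta\ge y}\pi_\theta\le1/y$ for all $y\ge1$;
- (A2) $\sum_\theta\pi_\theta\min\{b_\theta,1\}\le1$;
- (A3) $\sum\pi_\theta b_\theta\le1$, where the sum is over atoms with $A<b_\theta<M_{t_\theta}^{3/4}$.

**Lemma 3.3.** *If $r$ is not admissible, one can construct a safe scheme with revenue $\Omega(r)$.*

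The proof uses only Mechanism 1 and a price for the bundle of all unsold items. Omitted proofs are in the appendix.

Assume that some atom is non-zero. Every $r$ exceeding $M_0$ and all sizes is admissible, and every $r<\max_\theta\pi_\theta b_\theta$ is not. Repeated halving therefore finds, in polynomial time, an admissible $r$ such that $r/2$ is not admissible. **From now on we normalize $r=1$.**

Integrating (A1) gives
$$\sum_\theta\pi_\theta\min\{b_\theta,y\}\le1+\ln y\quad(y\ge1),\qquad \sum_{b_\theta>A}\pi_\theta b_\theta^{0.9}\le10A^{-0.1}\le1.\tag{1}$$

An atom is *major* if $b_\theta>A$ and $b_\theta\ge M_{t_\theta}^{3/4}$, and *minor* otherwise. Put
$$m_s=\max\{M_s,A\},\qquad\Gamma=2(2+\ln A).$$
For major $\theta$ we have $m_{t_\theta}\le b_\theta^{4/3}$ and $\Gamma=O(\log b_\theta)$. Major atoms have total probability at most $1/A$. Minor atoms satisfy $\sum\pi_\theta b_\theta\le\Gamma/2$. Hence innovations conditioned to be minor have total expected size at most $\Gamma$.

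Say that $\theta$ *arrives quietly* if it occurs and $V_{t_\theta-1}\le\sqrt A$. By Markov's inequality, this has probability at least $\pi_\theta/2$. For distinct major atoms these events are disjoint.

## 4 From books of contracts to mechanisms

**Definition 4.1.** A *book* assigns a contract to each atom $\theta$ in some set of major atoms. The contract consists of:

- a bundle $x_\theta\in[0,1]^J$ that vanishes on items sold before $t_\theta$, with a price $\tau_\theta\ge0$;
- a set of *amendments*, indexed by atoms $\eta$ with $t_\eta>t_\theta$. Amendment $\eta$ is a bundle $x_{\theta\eta}\in[0,1]^J$ that agrees with $x_\theta$ on items sold before $t_\eta$, with a surcharge $q_{\theta\eta}\ge0$.

All these bundles are *dated* $t_\theta$. Their *book prices* are $\tau_\theta$ and $\tau_\theta+q_{\theta\eta}$, respectively.

Let $g_t(w)$ be the maximum of $0$ and of $\langle w,x\rangle$ minus the book price of $x$, over all bundles $x$ dated $t$ or later. Define
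$$g_{\theta,t}(w)=\max\Big\{\langle w,x_\theta\rangle,\ \max_{t_\eta\ge t}\big(\langle w,x_{\theta\eta}\rangle-q_{\theta\eta}\big)\Big\},$$
$$N_s=\sum_{t>s}\mathrm E\,g_t(W_t),\qquad F_\theta=\sum_{t>t_\theta}\mathrm E\,g_{\theta,t}(W_t),\qquad d_\theta=F_\theta-N_{t_\theta}.$$

Informally, $N_s$ is the value of waiting and $F_\theta$ is the future value of holding contract $\theta$. Their difference can be charged in advance. Note that $|d_\theta|\le M_{t_\theta}$.

The *yield* of $\theta$ is $Y_\theta=\min\{b_\theta,\tau_\theta+d_\theta\}$. We call $\theta$ *content* if
$$\langle w_\theta,x_\theta\rangle-\tau_\theta\ge g_{t_\theta}(w_\theta)-\lceil\sqrt{b_\theta}\,\rceil.\tag{2}$$

**Theorem 4.2.** *From any book one can construct in polynomial time a safe scheme with revenue at least*
$$\Omega(1)\cdot\Big(\sum_{\theta\text{ content}}\pi_\theta Y_\theta^+-1\Big).$$

By (1), atoms with $Y_\theta<b_\theta^{0.9}$ contribute at most $1$ to this sum. Call a content atom with $Y_\theta\ge b_\theta^{0.9}$ *direct* if $d_\theta\le\tau_\theta$, and *deferred* otherwise. We build one scheme for each kind and run both. The theorem then follows from Lemmas 4.4 and 4.6.

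### 4.1 The buyer's problem to first order

An *option scheme* has finitely many actions, allocations at most $1$, and non-negative payments. Moreover, from every history there is a continuation with no further payment.

Consider such a scheme at stage $s$, after $W_s$ has been observed. A *play* $a$ is a sequence of actions from now on, with allocation $x(a)$ and payment $P(a)$. For $t>s$, let $G_t^a(w)$ be the maximum of $\langle w,x(a')\rangle$ minus the payments of $a'$ in stages $t,\dots,T$, over plays $a'$ that agree with $a$ before $t$. Then $0\le G_t^a(w)\le|w|$. Define
$$\operatorname{score}(a)=\langle R,x(a)\rangle-P(a)+\sum_{t>s}\mathrm E\,G_t^a(W_t).$$

**Lemma 4.3.** *If $L\ge\max\{2,|R|,M_s\}$, the buyer's optimal continuation utility is $\max_a\operatorname{score}(a)\pm O(\log L)$.*

The error is logarithmic, so it is negligible next to the size of a major atom.

We also use the following consequence of (1). If all prices change by $O(L^6)$, each $G^a_t(w)$ changes by at most $\min\{|w|,O(L^6)\}$. The sum of their expectations therefore changes by $O(\log L)$.

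### 4.2 Selling the contracts

Set $p_\theta=\tau_\theta+d_\theta$ if $\theta$ is direct, and $p_\theta=\tau_\theta+d_\theta+4m_{t_\theta}$ for every other contract. In both cases,
$$d_\theta\le p_\theta/2,\qquad p_\theta\ge\max\{A^{0.9},\,m_{t_\theta}^{0.675}\}.\tag{3}$$

> **Mechanism 2 (Contracts).** The buyer may sign at most one contract. Contract $\theta$ is available at stage $t_\theta$, costs $\frac34p_\theta$, and gives $x_\theta$. Its holder may amend it once: at stage $t_\eta$ he can switch to $x_{\theta\eta}$ for an additional $q_{\theta\eta}+2m_{t_\theta}$.

**Lemma 4.4.** *Mechanism 2 is safe and earns $\Omega\big(\sum_{\theta\text{ direct}}\pi_\theta Y_\theta\big)$.*

*Proof.* In both parts, let $s=t_\theta$ and $m=m_s$.

*Safety.* Apply Lemma 4.3 with known vector $0$ and $L=m$.

A holder of contract $\theta$ has continuation utility at most $F_\theta+O(\log m)$, because plays that amend have negative score. Restoring $R$ adds at most $|R|$. A buyer who does not sign at stage $s$ gets at least $N_s-O(\log m)$, because later prices exceed book prices by at most $7m$.

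By (3), the advantage of signing is therefore at most
$$|R|+d_\theta-\tfrac34p_\theta+O(\log m)\le|R|-\tfrac14p_\theta+O(\log m).$$
This is negative unless $|R|\ge p_\theta/8$.

An amendment with price $k\ge2m$ gains at most $|R|+m$ in expectation, so it is bought only if $|R|\ge k/2$. Hence $P\le8V$.

*Revenue.* Suppose a direct atom $\theta$ of size $b$ arrives quietly. Since $\sqrt A<A^{0.9}/8$, nothing has been signed yet. Also $R\ge w_\theta$ and $|R-w_\theta|\le\sqrt b$. We apply Lemma 4.3 with $L=2b^{4/3}$.

Put $u=\langle w_\theta,x_\theta\rangle-\tau_\theta$. The play that signs $\theta$ and never amends shows that the buyer's optimal utility $U$ satisfies
$$U\ge N_s+u+\tfrac14p_\theta-O(\log b).$$

Let $U^\circ$ be his optimal utility if every contract $\theta'$ instead costs the full $p_{\theta'}$. These prices are at least the book prices minus $m$. A play that signs $\theta'$ at stage $s'\ge s$ and does not amend then has score at most
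$$\langle R,x_{\theta'}\rangle-p_{\theta'}+(N_s-N_{s'})+F_{\theta'}+O(\log m)\le\langle R,x_{\theta'}\rangle-\tau_{\theta'}+N_s+O(\log m).$$
If the play amends with $\eta$, replace $F_{\theta'}$ by $M_{s'}$. The extra charge $2m_{s'}$ covers this, and the score is at most
$$\langle R,x_{\theta'\eta}\rangle-\tau_{\theta'}-q_{\theta'\eta}+N_s+O(\log m).$$
The play that never signs scores at most $N_s+O(\log m)$. By (2),
$$U^\circ\le N_s+g_s(w_\theta)+O(\sqrt b)\le N_s+u+O(\sqrt b).$$

Let $p$ be the full price of the contract that his optimal strategy signs in Mechanism 2, with $p=0$ if he signs none. The same strategy is available at full prices, so $U\le U^\circ+\mathrm Ep/4$. Thus
$$\mathrm Ep\ge p_\theta-O(\sqrt b)\ge p_\theta/2\ge Y_\theta/2.$$
He pays at least $\frac34p$. Summing over the disjoint quiet arrivals completes the proof. ∎

### 4.3 Selling extensions of deadlines

For a deferred atom, the yield comes mostly from future value, and a buyer who cannot afford the contract may still want it. We therefore sell only the right to decide later. We tie this right to a purchase that is attractive only when $|R|$ is large. Let
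$$D_s=\sum_{t>s}\mathrm E\big[g_s(W_t)-g_t(W_t)\big]\in[0,M_s].$$

> **Mechanism 3 (Extensions).**
>
> - *Base.* Once in the game, at some stage $t$, the buyer may buy a bundle dated $t$ for its book price plus $m_t^6$.
> - *Certificates.* For each power of two $y\in[A^{0.6},M_0]$, he may buy, once and at any stage, a share $y^{-0.1}$ of all unsold items for the price $y^{0.9}$.
> - *Extension.* Once in the game, at some stage $s$ and before his other purchases in that stage, he may buy an extension at a level $y$ with $m_s^{0.6}\le y\le D_s$. The base and certificate $y$ must both be unused. He buys certificate $y$ and pays a further $y-y^{0.9}/4$.
>
> After an extension, the base splits into two copies, with prices and allocations scaled by $\lambda=y/D_s$ and by $1-\lambda$. Each copy can be used once. In the first copy, every bundle dated $s$ or later stays available after its date, at the same price, for the items still unsold.

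At stage $s$, let $B(R)$ and $B^{\rm ext}(R)$ be the buyer's optimal utilities from an unscaled ordinary base and an unscaled extended base. Let $\ell_y(R)\ge0$ be his loss from buying certificate $y$ now rather than using it optimally on its own.

**Lemma 4.5.**

1. *Always $B^{\rm ext}(R)-B(R)\le M_s$. If $|R|\le m_s^3$, this difference is $D_s\pm O(\sqrt{m_s})$.*
2. *If $|R|\ge y$, then $\ell_y(R)=0$. If $|R|\le y/4$, then $\ell_y(R)\ge y^{0.9}/2$.*

**Lemma 4.6.** *Mechanism 3 is safe and earns $\Omega\big(\sum_{\theta\text{ deferred}}\pi_\theta Y_\theta\big)$.*

*Proof.* Without extensions, the base and the certificates are separate problems. Let $U^0$ be the sum of their optimal continuation utilities. Buying an extension and then continuing optimally gives $U^0+\Delta$, where
$$\Delta=\lambda\big(B^{\rm ext}(R)-B(R)\big)-y+y^{0.9}/4-\ell_y(R).$$
Before an extension is bought, utility so far plus $U^0$ is a supermartingale. So every strategy gets at most $U^0+\mathrm E\Delta$, with $\Delta=0$ if no extension is bought. Lemma 4.5 gives, in all cases,
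$$\Delta\le y^{0.9}/4+O(\sqrt{m_s})+|R|^{1/3}.\tag{4}$$

*Safety.* Suppose $|R|\le y/4$. Then $\Delta\le O(\sqrt{m_s})-y^{0.9}/4<0$, because $y^{0.9}\ge m_s^{0.54}$. So an extension at level $y$ is bought only if $|R|>y/4$.

The same holds for certificate $y$ bought without an extension. Such a purchase rules out a later extension at level $y$. If $|R|\le y/4$, handling that certificate optimally on its own is then a strict improvement that affects nothing else.

A base purchase at unscaled price $k$ gains at most $|R|+k/2$, so it requires $|R|\ge k/2$. Summing the geometric series over levels gives $P=O(V)$ and allocations $O(1)$.

*Revenue.* Suppose a deferred atom $\theta$ of size $b$ arrives quietly at stage $s$, and let $m=m_s$. By the preceding thresholds, nothing has been bought yet. Since $b^{0.9}\le Y_\theta\le2d_\theta\le2m$, we have $|R|=O(m^{10/9})\le m^3$.

Next, $g_s(w)\ge g_{\theta,t}(w)-\min\{|w|,\tau_\theta\}$ and $\tau_\theta\le m$. By (1),
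$$D_s\ge d_\theta-O(\log m)\ge Y_\theta/3.$$
Let $y$ be the largest power of two not exceeding $\min\{b,D_s\}$. Then $y\ge Y_\theta/6\ge m^{0.6}$, so level $y$ is available. By Lemma 4.5, buying it now gives $\Delta\ge y^{0.9}/4-O(\sqrt m)$.

Let $y'$ be the level bought by the optimal strategy, with $y'=0$ if there is none. That strategy must do at least as well. From this history, $\mathrm EV=O(m^{10/9})$, so $\mathrm EV^{1/3}=O(\sqrt m)$. Inequality (4) now gives
$$\mathrm E\,(y')^{0.9}\ge y^{0.9}-O(\sqrt m)\ge y^{0.9}/2.$$
By Jensen's inequality, $\mathrm Ey'=\Omega(y)=\Omega(Y_\theta)$. The buyer pays at least $y'$. Sum over the quiet arrivals. ∎

## 5 Bounding the optimal revenue via linear programming

For a major atom $\theta$, let $\mathcal A_\theta$ be the set of atoms $\eta$ with $t_\eta>t_\theta$ and $b_\eta>b_\theta^3$. These atoms are major, and their total probability is at most $b_\theta^{-3}$. Let $\hat\pi_\theta\le\pi_\theta$ be the probability that $\theta$ is the first major atom to occur.

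The program ranges over books that contain every major $\theta$, with amendments $\mathcal A_\theta$. It also has a variable $z_\zeta$ for every atom $\zeta$ and a variable $y_\theta$ for every major $\theta$:
$$\begin{aligned}
\Lambda=\max\ \ &\sum_\theta\hat\pi_\theta y_\theta\\
\text{subject to}\ \ &z_\zeta\ge g_{t_\zeta}(w_\zeta),\\
&\langle w_\theta,x_\theta\rangle-\tau_\theta\ge z_\theta-\lceil\sqrt{b_\theta}\,\rceil,\\
&y_\theta\le b_\theta,\\
&y_\theta\le\tau_\theta+\sum_{\eta\in\mathcal A_\theta}\pi_\eta\big(\langle w_\eta,x_{\theta\eta}\rangle-q_{\theta\eta}\big)-\sum_{t_\zeta>t_\theta}\pi_\zeta z_\zeta.
\end{aligned}$$
Each $g_t(w)$ is a maximum of polynomially many linear functions of the book. So this is a linear program of polynomial size. In every feasible solution, all major atoms are content and $Y_\theta\ge y_\theta$.

**Theorem 5.1.** $\mathsf{OPT}\le2\Lambda+O(\log A)$.

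To prove this, fix an IC and ex-post IR direct mechanism $(x,P)$. We extract a book from it by averaging under three laws:

- $\mathcal D_s$: the innovations of stages $1,\dots,s$ are conditioned to be minor.
- $\mathcal D_\theta$: the innovations before $t_\theta$ are conditioned to be minor, and the major atom $\theta$ occurs.
- $\mathcal D_{\theta\eta}$: the law $\mathcal D_\theta$, further conditioned on the occurrence of $\eta\in\mathcal A_\theta$.

Let $x_\theta,P_\theta$ be the mean allocation and payment under $\mathcal D_\theta$. Define $x_{\theta\eta},P_{\theta\eta}$ in the same way under $\mathcal D_{\theta\eta}$. Set both allocations to zero on items sold before $t_\theta$. By independence, $x_{\theta\eta}$ agrees with $x_\theta$ on items sold before $t_\eta$. Define
$$n_s=\mathrm E_{\mathcal D_s}\Big[\sum_{t>s}\langle W_t,x\rangle-P\Big],\qquad H_\theta=\mathrm E_{\mathcal D_\theta}\sum_{t>t_\theta}\langle W_t,x\rangle\in[0,M_{t_\theta}],$$
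$$\hat\tau_\theta=n_{t_\theta}-H_\theta+P_\theta,\qquad u_\theta=\langle w_\theta,x_\theta\rangle-\hat\tau_\theta,\qquad\hat q_{\theta\eta}=P_{\theta\eta}-P_\theta.$$
Our book has the prices
$$\tau_\theta=\hat\tau_\theta^+,\qquad q_{\theta\eta}=\hat q_{\theta\eta}^++M_{t_\theta}.$$

The next three lemmas come from deviations in which the buyer reports innovations that he samples himself.

**Lemma 5.2.** *We have $n_T\ge-\Gamma$, $\hat\tau_\theta\ge-\Gamma$ and $-\Gamma\le u_\theta\le b_\theta+\Gamma$. For $s\le s'$,*
$$0\le n_s-n_{s'}-\sum_{\theta\text{ major},\ s<t_\theta\le s'}\pi_\theta u_\theta\le\Gamma.$$

**Lemma 5.3.** *For every major $\theta$, $g_{t_\theta}(w_\theta)\le u_\theta+O(\log b_\theta)$.*

**Lemma 5.4.** *Let $Q_\theta=\sum_{\eta\in\mathcal A_\theta}\pi_\eta\hat q_{\theta\eta}^+$. Then*
$$Q_\theta=O(\mathsf{OPT}+1),\qquad P_\theta\le b_\theta+O(\log b_\theta+Q_\theta).$$

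*Proof of Theorem 5.1.* Set $z_\zeta=g_{t_\zeta}(w_\zeta)$. By Lemmas 5.2 and 5.3, every major atom is content. Give each $y_\theta$ its largest feasible value.

Fix $\theta$, with $s=t_\theta$ and $b=b_\theta$. Later atoms outside $\mathcal A_\theta$ contribute $O(\log b)$ to $H_\theta$, by (1). Also $\sum_{\eta\in\mathcal A_\theta}\pi_\eta q_{\theta\eta}\le Q_\theta+1$. Therefore
$$H_\theta\le\sum_{\eta\in\mathcal A_\theta}\pi_\eta\big(\langle w_\eta,x_{\theta\eta}\rangle-q_{\theta\eta}\big)+Q_\theta+O(\log b).$$
Lemma 5.3 and (1), followed by Lemma 5.2, give
$$N_s\le\Gamma+\sum_{\eta\text{ major},\ t_\eta>s}\pi_\eta u_\eta+O(1)\le n_s+O(\Gamma).$$
Substitute both bounds into $P_\theta=\hat\tau_\theta+H_\theta-n_s$. Together with Lemma 5.4, this shows
$$P_\theta\le y_\theta+O(\log b_\theta+\mathsf{OPT}).$$

Conditional on no major atom occurring, ex-post IR bounds the expected payment by $\Gamma$. Hence
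$$\mathrm EP\le\Gamma+\sum_\theta\hat\pi_\theta P_\theta\le\Gamma+\Lambda+O(1)+O(\mathsf{OPT}/A).$$
Take the supremum over mechanisms. For large $A$, the last term is at most $\mathsf{OPT}/2$. ∎

*Proof of Theorem 1.1.* Find the scale as in Section 3.2 and solve the program. Theorem 4.2 turns the optimal book into a safe scheme with revenue $\Omega(\Lambda-1)$. Lemma 3.3, applied to the inadmissible scale $1/2$, gives a safe scheme with revenue $\Omega(1)$.

Run the two side by side and apply Lemma 2.2. The resulting mechanism is ex-post IR and earns $\Omega(1+\Lambda)$. Since $A$ is an absolute constant, Theorem 5.1 shows that this is a constant fraction of $\mathsf{OPT}$. ∎

The proof also determines the optimal revenue up to absolute constants: in the original units, it is of order $r(1+\Lambda)$. We leave open the extension to several buyers and the existence of an approximation scheme.

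## Appendix A: Omitted proofs

### A.1 Proof of Lemma 3.3

Normalize $r=1$. We first show that for every $y>0$ there is a safe scheme with revenue
$$\Omega\big(y\Pr[\max_t|W_t|\ge y]\big).\tag{5}$$

Let $s\ge1$ be the last stage with $M_s\ge y/2$, or let $s=0$ if there is none. If $s\ge1$, run Buyback$(s,y/2)$. It accounts for innovations of size at least $y$ up to stage $s$.

Alongside it, at every stage after $s$, offer all unsold items for the price $y$, to be bought at most once. Since $M_t<y/2$ at these stages, the buyer accepts only if $|R|\ge y/2$. So the offer is safe. Accepting immediately is optimal when $|R|\ge y$. This proves (5).

If (A1) fails at $y$, then $\Pr[\max_t|W_t|\ge y]\ge1-e^{-1/y}\ge1/(2y)$, and (5) applies.

Suppose (A2) fails, and put $a_t=\mathrm E\min\{|W_t|,1\}$. If some $a_t\ge1/4$, then $\Pr[|W_t|\ge1/8]\ge1/8$, and (5) applies again.

Otherwise choose $s$ with $\sum_{t\le s}a_t\in[1/4,1/2]$. Then $M_s\ge1/2$. The variable $S=\sum_{t\le s}\min\{|W_t|,1\}$ has mean at least $1/4$ and variance at most its mean. The Paley–Zygmund inequality gives $\Pr[V_s\ge1/8]\ge1/20$. So Buyback$(s,1/8)$ earns $\Omega(1)$.

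Finally, suppose (A1) holds and (A3) fails. For each power of two $y\ge1$, let $s_y$ be the last stage with $M_{s_y}\ge y^{4/3}$, if one exists. Run all the schemes Buyback$(s_y,y)$. Their allocations sum to at most $\sum_yy^{-1/3}=O(1)$. Their payments sum to at most $O(V)+\sum_{y\le V}y=O(V)$.

Every atom counted in (A3) with size in $[y,2y)$ belongs to a stage at most $s_y$. These atoms have total probability $\sigma_y\le1$, so at least one occurs with probability at least $\sigma_y/2$. By Lemma 3.1, the revenue is $\Omega(\sum_yy\sigma_y)=\Omega(1)$. ∎

### A.2 Proof of Lemma 4.3

Replace every future innovation of size at most $L$ by zero. By (1), each score changes by at most $1+\ln L$. So does the optimal utility: the removed innovations have at most this expected value, and the information they carried is independent randomness. By (A1), the probability that any non-zero innovation remains is at most $1/L\le1/2$.

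A pure strategy now has a default play $a$, which it follows while the innovations are zero. If $P(a)>4L$, both the strategy's utility and $\operatorname{score}(a)$ are negative. A play without payments makes both non-negative. So we may assume $P(a)\le4L$.

Suppose the first non-zero innovation is the atom $\eta$, at stage $t$. The best conditional total utility is then $G_t^a(w_\eta)\pm O(L)$. Indeed, earlier payments are at most $4L$, while $R$ and the later innovations are worth at most $2L$ in expectation.

Hence the best strategy with default play $a$ has utility
$$\kappa\big(\langle R,x(a)\rangle-P(a)\big)+\sum_\eta\kappa_\eta\pi_\eta\big(G_{t_\eta}^a(w_\eta)\pm O(L)\big).$$
Here $\kappa,\kappa_\eta\in[1-1/L,1]$ are the probabilities of seeing only zeros throughout and before $t_\eta$, respectively. Since $\sum_\eta\pi_\eta\le1/L$ and $\sum_\eta\pi_\eta b_\eta\le L$, this expression is $\operatorname{score}(a)\pm O(1)$. ∎

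### A.3 Proof of Lemma 4.5

*Part 1.* Put $m=m_s$. Let $C(R)$ be the maximum of $0$ and of $\langle R,x\rangle$ minus the base price of $x$, over bundles $x$ dated $s$ or later. Then $B(R)\ge C(R)$ and $B^{\rm ext}(R)\le C(R)+M_s$. This proves the first claim.

Now let $|R|\le m^3$, and apply Lemma 4.3 with $L=m^3$. The additions $m_t^6$ to the book prices are at most $m^6$. So along the play that never buys, $\sum_{t>s}\mathrm EG_t^a(W_t)$ equals $N_s\pm O(\log m)$ in the ordinary base, and $N_s+D_s\pm O(\log m)$ in the extended base.

A play that buys a bundle dated $s'$ has non-negative score only if $m_{s'}^6\le2m^3$, which forces $m_{s'}\le2\sqrt m$. The same bound holds for a bundle attaining $C(R)>0$. Buying such a bundle, at or after its date, changes the sum above by at most $M_{s'}\le2\sqrt m$. Its contribution through $R$, net of its price, is at most $C(R)$, with equality for the best bundle bought at its date.

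Consequently $B(R)=C(R)+N_s\pm O(\sqrt m)$ and $B^{\rm ext}(R)=C(R)+N_s+D_s\pm O(\sqrt m)$.

*Part 2.* Rescale the certificate to a full share at price $y$. If $|R|\ge y$, buying now is at least as good on every path as buying later or never.

If $|R|\le y/4$, consider instead buying at the first future innovation of size at least $y$. Compared with buying now, this loses at most $|R|+1+\ln y$ in expected value, by (1). Its expected payment is at most $1$, by (A1). It is therefore better by at least $y-y/4-2-\ln y\ge y/2$. Multiply by the share $y^{-0.1}$. ∎

### A.4 Proof of Lemma 5.2

Ex-post IR gives $n_T=-\mathrm E_{\mathcal D_T}P\ge-\Gamma$.

Let $s=t_\theta$. Expected truthful utility is at most $n_s+\Gamma$ under $\mathcal D_s$, and at most $n_s+u_\theta+\Gamma$ under $\mathcal D_\theta$.

Under $\mathcal D_s$, the buyer can report $\theta$ at stage $s$ and then be truthful. This gives at least $H_\theta-P_\theta=n_s-\hat\tau_\theta$, so $\hat\tau_\theta\ge-\Gamma$. In particular $u_\theta\le b_\theta+\Gamma$.

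Under $\mathcal D_\theta$, he can report a freshly sampled minor innovation at stage $s$ and then be truthful. This gives at least $n_s$, so $u_\theta\ge-\Gamma$.

Finally, conditioning on the innovation of stage $s$ gives
$$n_{s-1}=n_s+\gamma_s+\sum_{\theta\text{ major},\ t_\theta=s}\pi_\theta u_\theta,$$
where $\gamma_s$ lies between $0$ and the sum of $\pi_\zeta b_\zeta$ over the minor atoms $\zeta$ of stage $s$. Sum this identity over stages. ∎

### A.5 Proof of Lemma 5.3

Write $s=t_\theta$, $w=w_\theta$ and $b=b_\theta$. Consider a bundle of contract $\theta'$, dated $s'\ge s$. Define
$$X=\begin{cases}\langle w,x_{\theta'}\rangle-\hat\tau_{\theta'}&\text{for the bundle }x_{\theta'},\\ \langle w,x_{\theta'\eta}\rangle-P_{\theta'\eta}-n_{s'}&\text{for the bundle }x_{\theta'\eta}.\end{cases}$$
We have $P_{\theta'\eta}+n_{s'}=\hat\tau_{\theta'}+H_{\theta'}+\hat q_{\theta'\eta}\le\tau_{\theta'}+q_{\theta'\eta}$. So in both cases, $X$ is at least the value of the bundle to $w$ minus its book price. Since $u_\theta\ge-\Gamma$, it suffices to prove $X\le u_\theta+O(\log b)$.

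Under $\mathcal D_\theta$, consider the following deviation. Report fresh minor samples at stages $s,\dots,s'-1$, and report $\theta'$ at stage $s'$. Afterwards, report truthfully in the first case. In the second case, report fresh samples, with $\eta$ at stage $t_\eta$.

There is one exception. If a true innovation $\zeta$ of size greater than $b^3$ occurs at a stage in $(s,s']$, report the first such innovation and be truthful from then on. Such a $\zeta$ is major.

Let $\kappa$ be the probability that the exception does not occur, and let $\kappa_\zeta\pi_\zeta$ be the probability that it occurs through $\zeta$. All of $\kappa,\kappa_\zeta$ lie in $[1-b^{-3},1]$. Dropping non-negative value terms, IC gives
$$n_s+u_\theta+\Gamma\ge\kappa(n_{s'}+X)+\sum_\zeta\kappa_\zeta\pi_\zeta(n_{t_\zeta}+u_\zeta).\tag{6}$$

By Lemma 5.2 and (1),
$$n_s-n_{s'}\le\sum_\zeta\pi_\zeta u_\zeta+O(\log b),$$
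where the sum is over the same large atoms $\zeta$. Lemma 5.2 also shows that $|n_{t_\zeta}-n_{s'}|$ and $\sum_\zeta\pi_\zeta|u_\zeta|$ are $O(M_s+\Gamma)=O(b^{4/3})$.

Subtract $n_{s'}$ from both sides of (6), using $\kappa+\sum_\zeta\kappa_\zeta\pi_\zeta=1$. The sums cancel up to $O(b^{4/3}\cdot b^{-3})$, which leaves $\kappa X\le u_\theta+O(\log b)$. Since $|u_\theta|\le b+\Gamma$, dividing by $\kappa$ changes the right side by $O(1)$. ∎

### A.6 Proof of Lemma 5.4

Put $s=t_\theta$, $b=b_\theta$ and $K=3b^{4/3}\ge\Gamma+b+M_s$. Expected truthful utility under $\mathcal D_\theta$ is at most $K-P_\theta$. After stage $s$, the buyer can report an independently sampled sequence with any law he likes. Therefore
$$\mathrm E[P-P_\theta]\ge-K\quad\text{for every law of the reports after stage }s,\tag{7}$$
where the reports up to $s$ follow $\mathcal D_\theta$. In particular, $\hat q_{\theta\eta}\ge-K$.

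*The bound on $Q_\theta$.* Under $\mathcal D_{\theta\eta}$, expected truthful utility is at most $K+\langle w_\eta,x_{\theta\eta}\rangle-P_{\theta\eta}$. From stage $t_\eta$ on, the buyer can instead report fresh samples. He can do so either unconditionally, or with any $\eta'\in\mathcal A_\theta$ inserted at a stage $t_{\eta'}\ge t_\eta$. Thus
$$\langle w_\eta,x_{\theta\eta}\rangle-\hat q_{\theta\eta}\ge\max\Big\{0,\ \max_{t_{\eta'}\ge t_\eta}\big(\langle w_\eta,x_{\theta\eta'}\rangle-\hat q_{\theta\eta'}\big)\Big\}-K.\tag{8}$$

Form a new book on the atoms $\mathcal A_\theta$, without amendments. Give $\eta$ the bundle $x_{\theta\eta}$, restricted to items sold from $t_\eta$ on, at the price $\hat q_{\theta\eta}^+$. By (8), each $\eta$ is content, because $2K\le b^{3/2}\le\sqrt{b_\eta}$.

Inequality (8) also gives $\hat q^+_{\theta\eta}\le b_\eta+K$. So the yield of $\eta$ is at least $\hat q^+_{\theta\eta}-2K$. The total probability of $\mathcal A_\theta$ is at most $b^{-3}$. Theorem 4.2 and Lemma 2.2 therefore give an ex-post IR mechanism with revenue at least $\Omega(1)\cdot(Q_\theta-2)$. Hence $Q_\theta=O(\mathsf{OPT}+1)$.

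*The bound on $P_\theta$.* Work under $\mathcal D_\theta$. Let $\nu$ be the number of atoms of $\mathcal A_\theta$ that occur, and let $\tilde P=P-P_\theta$. Then
$$\mathrm E\tilde P=0,\qquad\mathrm E[\tilde P\nu]=\sum_{\eta\in\mathcal A_\theta}\pi_\eta\hat q_{\theta\eta}\le Q_\theta.$$
Apply (7) to the law reweighted by $(\nu-1)^+$. This gives $\mathrm E[\tilde P(\nu-1)^+]\ge-K\,\mathrm E\nu\ge-1$.

Since $\mathbf 1[\nu=0]=1-\nu+(\nu-1)^+$, we obtain $\mathrm E\big[\tilde P\,\mathbf 1[\nu=0]\big]\ge-Q_\theta-1$. Also $\Pr[\nu=0]\ge1/2$, so
$$P_\theta\le\mathrm E[P\mid\nu=0]+2(Q_\theta+1).$$
Given $\nu=0$, every innovation after stage $s$ has size at most $b^3$. Ex-post IR and (1) then give $\mathrm E[P\mid\nu=0]\le\Gamma+b+O(\log b)$. ∎
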